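\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title{A short proof of the rank 8 criterion\\ for a Fuchsian system in 3 variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ebisu, Haraoka, Kaneko, Ochiai, Sasaki and Yoshida determined which members of a 12-parameter family of systems in 3 variables have rank 8. An elementary proof of their theorem is given, for all values of the parameters. The integrability condition of an $8\times8$ Pfaffian system is replaced by one commutator, which has five terms and is computed by hand. The rank turns out to be 8 exactly when the three defining operators {\it commute}.
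\end{abstract}
\noindent running title: Rank 8 and commuting operators

\tableofcontents

\section*{Introduction}
The Fuchsian system $Z_3(A)$ of \cite{EHKOSY} has 4 parameters and extends a system due to Zagier. It is singled out by Theorem 1.1 of that paper: among a family of systems $\langle E_1,E_2,E_3\rangle$ with 12 parameters, those of rank 8 are precisely the $Z_3(A)$. The proof outlined there passes to a Pfaffian system $de=\omega e$, given by three $8\times8$ matrices of rational functions \cite[\S8.1]{EHKOSY}. It then rests on a computation of $d\omega-\omega\wedge\omega$, which is not printed.

\par\smallskip
We prove both directions of this theorem from two facts. First, the products
$$\partial_1^{\varepsilon_1}\partial_2^{\varepsilon_2}\partial_3^{\varepsilon_3}\,E_1^{m_1}E_2^{m_2}E_3^{m_3}\qquad(\varepsilon_i=0,1;\ \ m_i\ge0)$$
form a basis of the ring of differential operators, as one sees by looking at their symbols {\it at the origin}. Second, the commutator $[E_1,E_2]$ has order at most 2, and is not a combination of $E_1,E_2,E_3$ with rational coefficients unless it is zero. No result is quoted in the proof.

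\par\smallskip
The ingredients have predecessors. Commutators were used to treat other systems of rank $2^n$ by Ibukiyama, Kuzumaki and Ochiai \cite{IKO} and by Hashiguchi, Numata, Takayama and Takemura \cite{HNTT}. Bases of the above type are classical in the theory of spherical functions \cite{HC,HO}. The commutativity is explained by the higher spherical polynomials of Ibukiyama and Zagier \cite{IZ,Ibu}. These relations are described in \S\ref{secbasis} and Remark \ref{sphere}.

\par\medskip\noindent
In \S1, the theorem is stated and completely proved.\par\noindent
\S2 is a complement: the integrability of the Pfaffian form and the possible position of the singularities are obtained without writing down $\omega$. The regularity of the singularities and the local exponents form a separate statement \cite[Proposition 1.2]{EHKOSY}, and are not treated.

\section{The system $\langle E_1,E_2,E_3\rangle$ and its rank}
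Let $K=\C(t_1,t_2,t_3)$, and let $R=K\langle\partial_1,\partial_2,\partial_3\rangle$, $\partial_i=\partial/\partial t_i$, be the ring of differential operators with coefficients in $K$. We regard $R$ as a left $K$-vector space. For $\{i,j,k\}=\{1,2,3\}$ set
\begin{align*}
E_i&=(1-t_j^2)\partial_j^2+2(t_i-t_jt_k)\partial_j\partial_k+(1-t_k^2)\partial_k^2+V_i+a_{i0},\\
V_i&=a_{i1}t_1\partial_1+a_{i2}t_2\partial_2+a_{i3}t_3\partial_3,
\end{align*}
where the twelve constants $a_{i0},\dots,a_{i3}$ $(i=1,2,3)$ are arbitrary complex numbers. The {\bf rank} of the system $\langle E_1,E_2,E_3\rangle$ is
$$\dim_K R/I,\qquad I:=RE_1+RE_2+RE_3.$$
This is the usual definition; a finite rank is the number of linearly independent holomorphic solutions around a generic point (cf.\ \cite[\S1.4]{SST}).

\begin{thm}\label{main}
The rank of $\langle E_1,E_2,E_3\rangle$ is at most $8$, and the following conditions are equivalent.
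\begin{itemize}
\item[{\rm(a)}] The rank is $8$.
\item[{\rm(b)}] $a_{11}=a_{22}=a_{33}=0$ \ and \ $a_{12}=a_{13}=a_{21}=a_{23}=a_{31}=a_{32}$.
\item[{\rm(c)}] The operators $E_1,E_2,E_3$ commute with each other.
\end{itemize}
\end{thm}

The equivalence of (a) and (b) is \cite[Theorem 1.1]{EHKOSY}. Under (b), let $a_0$ be the common value of the six equal constants. The system is then called $Z_3(A)$, where $a_0=2A_0-3$ and $a_{i0}=A_i^2-(A_0-1)^2$.

\begin{rmk}[Symmetry]\label{symm}
A permutation of the indices $1,2,3$, applied to the variables and the constants at the same time, permutes the $E_i$ and preserves each of (a), (b), (c). So whatever we prove for the pair $E_1,E_2$ has a counterpart for every pair.
\end{rmk}

\subsection{A basis of the ring $R$}\label{secbasis}
In \cite{HNTT}, the rank of Muirhead's system is found from a commutation relation and Buchberger's criterion, the initial terms of the generators being $\partial_1^2,\dots,\partial_n^2$; a similar relation appears earlier in \cite[Lemma 9.9]{IKO}. This does not carry over as it stands. When our equations are solved for $\partial_1^2,\partial_2^2,\partial_3^2$, each of them contains $\partial_1\partial_2$, and no term order puts $\partial_1\partial_2$ below both $\partial_1^2$ and $\partial_2^2$. We specialize to $t=0$ instead, where the mixed terms disappear. The shape of the resulting basis, finitely many operators times monomials in the $E_i$, is borrowed from the work of Harish-Chandra \cite{HC} and Heckman and Opdam \cite{HO} on commuting operators. Here commutativity is {\it not} assumed, and so the same basis serves for both directions of the theorem.

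\par\smallskip
Let $R_n\subset R$ be the space of operators of order at most $n$, and $R_{-1}=0$. The {\bf symbol} of an operator is its part of highest order, with $\partial_i$ replaced by a commuting variable $\xi_i$. Symbols are multiplicative, and they identify $R_n/R_{n-1}$ with the space of forms of degree $n$ in $K[\xi_1,\xi_2,\xi_3]$. For $\varepsilon\in\{0,1\}^3$ and $m\in\Z_{\ge0}^3$ we write
$$\partial^\varepsilon=\partial_1^{\varepsilon_1}\partial_2^{\varepsilon_2}\partial_3^{\varepsilon_3},\qquad E^m=E_1^{m_1}E_2^{m_2}E_3^{m_3},\qquad |m|=m_1+m_2+m_3,\quad\text{etc.}$$

\begin{lmm}\label{basis}
For all values of the constants and every $n\ge0$, the operators $\partial^\varepsilon E^m$ with $|\varepsilon|+2|m|\le n$ form a $K$-basis of $R_n$.
\end{lmm}
\begin{proof}
The symbol of $\partial^\varepsilon E^m$ is $\xi^\varepsilon q^m$, where
\begin{equation}\label{symbol}
q_i=(1-t_j^2)\xi_j^2+2(t_i-t_jt_k)\xi_j\xi_k+(1-t_k^2)\xi_k^2.
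\end{equation}
By induction on $n$, it suffices to show that the $\xi^\varepsilon q^m$ with $|\varepsilon|+2|m|=n$ are a $K$-basis of the forms of degree $n$.

At $t=0$ the $q_i$ become
$$\xi_2^2+\xi_3^2,\qquad \xi_3^2+\xi_1^2,\qquad \xi_1^2+\xi_2^2.$$
These are independent linear combinations of $\xi_1^2,\xi_2^2,\xi_3^2$, so the monomials in them are a basis of $\C[\xi_1^2,\xi_2^2,\xi_3^2]$. Since
$$\C[\xi_1,\xi_2,\xi_3]=\bigoplus_{\varepsilon\in\{0,1\}^3}\xi^\varepsilon\,\C[\xi_1^2,\xi_2^2,\xi_3^2],$$
the $\xi^\varepsilon q^m$ of degree $n$ specialize at $t=0$ to a $\C$-basis of the complex forms of degree $n$. Thus the matrix expressing them by the monomials of degree $n$ in $\xi$ is square, and its determinant is a polynomial in $t$ which does not vanish at $t=0$. Hence this matrix is invertible over $K$.
\end{proof}

\subsection{The commutator $[E_1,E_2]$}
\begin{lmm}\label{comm}
For all values of the constants,
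\begin{equation}\label{five}
\begin{split}
\tfrac12[E_1,E_2]={}&-a_{11}\partial_1^2+a_{22}\partial_2^2+(a_{23}-a_{13})\partial_3^2\\
&+(a_{12}-a_{11}-a_{13})\,t_2\partial_1\partial_3-(a_{21}-a_{22}-a_{23})\,t_1\partial_2\partial_3.
\end{split}
\end{equation}
\end{lmm}
\begin{proof}
Set $\Delta_i=\partial_j^2+2t_i\partial_j\partial_k+\partial_k^2$ and $N_i=t_j\partial_j+t_k\partial_k$, so that
$$E_i=\Delta_i-(N_i^2-N_i)+V_i+a_{i0}.$$
All the $N_i$ and $V_i$ are constant linear combinations of the commuting operators $t_l\partial_l$. Therefore
\begin{equation}\label{expand}
[E_1,E_2]=[\Delta_1,\Delta_2]-[N_1^2-N_1,\Delta_2]+[N_2^2-N_2,\Delta_1]+[V_1,\Delta_2]-[V_2,\Delta_1].
\end{equation}
The rule $[t_l\partial_l,\,t^\alpha\partial^\beta]=(\alpha_l-\beta_l)\,t^\alpha\partial^\beta$ gives
\begin{equation}\label{V}
[V_1,\Delta_2]=-2a_{11}\partial_1^2+2(a_{12}-a_{11}-a_{13})\,t_2\partial_1\partial_3-2a_{13}\partial_3^2,
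\end{equation}
and in the same way $[N_1,\Delta_2]=-2\partial_3^2$. As $\partial_3^2N_1=(N_1+2)\partial_3^2$, we get
\begin{equation}\label{N}
[N_1^2-N_1,\Delta_2]=-2N_1\partial_3^2-2\partial_3^2N_1+2\partial_3^2=-(4N_1+2)\partial_3^2.
\end{equation}
Formulas \eqref{V} and \eqref{N} also hold with the indices 1 and 2 exchanged. Finally,
\begin{align*}
[\Delta_1,\Delta_2]&=[\partial_2^2,\,2t_2\partial_1\partial_3]+[2t_1\partial_2\partial_3,\,\partial_1^2]+4[t_1\partial_2,\,t_2\partial_1]\partial_3^2\\
&=4\partial_1\partial_2\partial_3-4\partial_1\partial_2\partial_3+4(t_1\partial_1-t_2\partial_2)\partial_3^2
\ =\ 4(N_2-N_1)\partial_3^2.
\end{align*}
So the first three terms of \eqref{expand} add up to
$$\{4(N_2-N_1)+(4N_1+2)-(4N_2+2)\}\,\partial_3^2=0,$$
and the last two give \eqref{five} by \eqref{V}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Let $J$ be the $K$-span of the $\partial^\varepsilon E^m$ with $m\ne0$. Each of these products ends with some $E_i$, so $J\subset I$. By Lemma \ref{basis}, the eight operators $\partial^\varepsilon$ give a basis of $R/J$. Hence the rank is at most 8, and
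$$\text{the rank is 8}\quad\Longleftrightarrow\quad I=J.$$

\par\smallskip\noindent
\underline{(b) $\Rightarrow$ (c)}: Under (b) the five coefficients in \eqref{five} vanish, so $[E_1,E_2]=0$. The other pairs commute by symmetry.

\par\medskip\noindent
\underline{(c) $\Rightarrow$ (a)}: By Lemma \ref{basis}, $I$ is spanned over $K$ by the products $\partial^\varepsilon E^mE_i$. Under (c) such a product equals $\partial^\varepsilon E^{m'}$ with $m'\ne0$. Thus $I=J$.

\par\medskip\noindent
\underline{(a) $\Rightarrow$ (b)}: The operator $[E_1,E_2]=E_1E_2-E_2E_1$ lies in $I=J$, and in $R_2$ by Lemma \ref{comm}. Lemma \ref{basis} shows that $J\cap R_2$ is spanned by $E_1,E_2,E_3$. So
$$\tfrac12[E_1,E_2]=f_1E_1+f_2E_2+f_3E_3,\qquad f_1,f_2,f_3\in K.$$
We compare this with \eqref{five}. The coefficient of $\partial_1\partial_2$ gives $f_3=0$. The coefficients of $\partial_1^2$ and $\partial_1\partial_3$ then give
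$$(1-t_1^2)f_2=-a_{11},\qquad 2(t_2-t_1t_3)f_2=(a_{12}-a_{11}-a_{13})\,t_2.$$
By the first equation $f_2$ does not depend on $t_3$; differentiating the second by $t_3$, we find $f_2=0$. In the same way the coefficients of $\partial_2^2$ and $\partial_2\partial_3$ give $f_1=0$. Hence all five coefficients in \eqref{five} vanish:
$$a_{11}=a_{22}=0,\qquad a_{12}=a_{13}=a_{23}=a_{21}.$$
By symmetry, the pair $E_2,E_3$ gives
$$a_{22}=a_{33}=0,\qquad a_{23}=a_{21}=a_{31}=a_{32}.$$
Together these are (b), and the theorem is proved.\qed

\begin{rmk}[Why the operators of $Z_3(A)$ commute]\label{sphere}
Let $x_1,x_2,x_3$ be unit vectors in $\mathbb{R}^d$, $d\ge3$, and put $t_i=x_j\cdot x_k$. On the sphere of $x_3$, the functions $t_1,t_2$ are eigenfunctions of the Laplacian with eigenvalue $1-d$, and
$$|\nabla t_1|^2=1-t_1^2,\qquad \nabla t_1\cdot\nabla t_2=t_3-t_1t_2,\qquad |\nabla t_2|^2=1-t_2^2.$$
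So for $a_0=1-d$, the operator $E_i-a_{i0}$ is the spherical Laplacian in $x_i$ acting on functions of $t$, and Laplacians in different vectors commute. This is the setting of Ibukiyama and Zagier \cite{IZ,Ibu}, and we claim no priority for the commutativity or for the occurrence of rank 8 in that setting. The remark is not used above.
\end{rmk}

\section{Local solutions and the singular locus of $Z_3(A)$}
In this section we assume (b).

\subsection{The Pfaffian form and local solutions at $t=0$}
Let $e$ be the column vector of the classes of the eight $\partial^\varepsilon$ in $R/I$. These classes are a basis, so there are unique $8\times8$ matrices $M_i$ over $K$ with $\partial_ie=M_ie$. Set $\omega=\sum M_i\,dt_i$. Up to ordering and a scalar factor in the entry $\partial_1\partial_2\partial_3$, the frame $e$ is the one used in \cite{EHKOSY}.

\begin{cor}
The form $\omega$ is holomorphic at $t=0$ and satisfies $d\omega=\omega\wedge\omega$. For any eight numbers $c_\varepsilon$, the system $Z_3(A)$ has a unique solution $F$ holomorphic at $t=0$ with $(\partial^\varepsilon F)(0)=c_\varepsilon$ for all $\varepsilon\in\{0,1\}^3$.
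\end{cor}
\begin{proof}
The determinants in the proof of Lemma \ref{basis} do not vanish at $0$. So that lemma remains true when $K$ is replaced by the ring of rational functions regular at $0$. Expanding $\partial_i\partial^\varepsilon$ in this basis shows that $M_i$ is regular at $0$. Since $e$ is a basis, $\partial_j\partial_ie=\partial_i\partial_je$ gives
$$\frac{\partial M_i}{\partial t_j}+M_iM_j=\frac{\partial M_j}{\partial t_i}+M_jM_i,$$
that is, $d\omega=\omega\wedge\omega$. By the Frobenius theorem, $du=\omega u$ has a unique holomorphic solution $u=(u_\varepsilon)$ with $u(0)=(c_\varepsilon)$. The $K$-linear map $\partial^\varepsilon\mapsto u_\varepsilon$ from $R/I$ to the meromorphic germs at $0$ commutes with every $\partial_i$. Hence the image $F$ of $1$ is annihilated by $I$, and $\partial^\varepsilon F=u_\varepsilon$. Conversely, for any holomorphic solution $F$, the vector $(\partial^\varepsilon F)$ satisfies $du=\omega u$; this gives uniqueness.
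\end{proof}

\subsection{Six planes and a cubic surface}
The singular locus in $\C^3$ is the Zariski closure of the set of $t$ for which the characteristic variety contains a point $(t,\xi)$ with $\xi\ne0$ (cf.\ \cite[\S1.4]{SST}). By definition, the symbols \eqref{symbol} vanish on that variety.

\begin{prp}
The singular locus of $Z_3(A)$ in $\C^3$ is contained in the hypersurface
$$(1-t_1^2)(1-t_2^2)(1-t_3^2)(1-t_1^2-t_2^2-t_3^2+2t_1t_2t_3)=0.$$
\end{prp}
\begin{proof}
Fix $t$ off this hypersurface and suppose $q_1=q_2=q_3=0$; we show $\xi=0$. The cubic factor is the determinant of the symmetric matrix $T$ with $T_{ii}=1$, $T_{jk}=t_i$. So the adjugate of $T$, whose $(i,i)$-entry is $1-t_i^2$ and whose $(j,k)$-entry is $t_jt_k-t_i$, defines a non-degenerate quadratic form $Q$ on $\C^3$. We have $q_i=Q(v_i)$, where
$$v_1=(0,\xi_2,-\xi_3),\qquad v_2=(-\xi_1,0,\xi_3),\qquad v_3=(\xi_1,-\xi_2,0)=-v_1-v_2.$$
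Thus $Q$ vanishes at $v_1$, $v_2$ and $v_1+v_2$, and hence on the span of $v_1,v_2$. A non-degenerate form on $\C^3$ does not vanish on a plane, so
$$v_1\times v_2=(\xi_2\xi_3,\ \xi_3\xi_1,\ \xi_1\xi_2)=0.$$
Therefore two of the coordinates of $\xi$ vanish, say $\xi_2=\xi_3=0$. Then $q_3=(1-t_1^2)\xi_1^2=0$ gives $\xi_1=0$.
\end{proof}

\begin{thebibliography}{EHKOSY}
\bibitem[EHKOSY]{EHKOSY} A. Ebisu, Y. Haraoka, M. Kaneko, H. Ochiai, T. Sasaki and M. Yoshida, A study of a Fuchsian system of rank 8 in 3 variables and the ordinary differential equations as its restrictions, arXiv:2005.04465 (2020).
\bibitem[HC]{HC} Harish-Chandra, Spherical functions on a semisimple Lie group I, Amer. J. Math. 80 (1958), 241--310.
\bibitem[HNTT]{HNTT} H. Hashiguchi, Y. Numata, N. Takayama and A. Takemura, Holonomic gradient method for the distribution function of the largest root of a Wishart matrix, arXiv:1201.0472 (2012).
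\bibitem[HO]{HO} G. J. Heckman and E. M. Opdam, Root systems and hypergeometric functions I, Compositio Math. 64 (1987), 329--352.
\bibitem[Ibu]{Ibu} T. Ibukiyama, Higher spherical polynomials (joint work with Don Zagier), in Japanese, RIMS K\^oky\^uroku 1934 (2015), 123--137.
\bibitem[IKO]{IKO} T. Ibukiyama, T. Kuzumaki and H. Ochiai, Holonomic systems of Gegenbauer type polynomials of matrix arguments related with Siegel modular forms, J. Math. Soc. Japan 64 (2012), 273--316.
\bibitem[IZ]{IZ} T. Ibukiyama and D. Zagier, Higher spherical polynomials, preprint, Max-Planck-Institut f\"ur Mathematik (2014).
\bibitem[SST]{SST} M. Saito, B. Sturmfels and N. Takayama, {\it Gr\"obner Deformations of Hypergeometric Differential Equations}, Springer, 2000.
\end{thebibliography}
\end{document}
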